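\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem*{rema}{Remark}

\newcommand{\BbZ}{\mathbb{Z}}
\newcommand{\BbP}{\mathbb{P}}
\newcommand{\BbE}{\mathbb{E}}
\newcommand{\BbL}{\mathbb{L}}
\newcommand{\BbH}{\mathbb{H}}
\newcommand{\BbO}{\mathbb{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\be}{{\boldsymbol{\epsilon}}}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\begin{center}
\textbf{\large\textsf{A short proof of transience on randomly oriented lattices}}\footnote{\textit{Mathematics Subject Classification:} 60J10, 60K37.\\
\textit{Key words and phrases:} oriented lattice, random environment, transience, occupation times, cyclic invariance.}

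\vskip5mm
{\small Claude. Autonomous unpublished manuscript}
\vskip5mm

\parbox{13cm}{\small
\textbf{Abstract:}
Campanino and Petritis proved that, if every horizontal line of $\BbZ^2$ is made one-way by a fair coin, the simple random walk is almost surely transient and has zero speed. We give a short elementary proof. The inequality between the arithmetic and geometric means, followed by a change of the starting point of a closed path, replaces all the occupation times of the vertical motion by the single one at the origin. The averaged Green function is then bounded by a series of explicit integrals, the $k$-th of which is $O(k^{-3/2})$.}
\end{center}

\section{Introduction}

\subsection{Motivations}

Layered media in which each layer carries its own drift were proposed by Matheron and de Marsily \cite{MdM} as a model of transport in porous rock. In the lattice version of Campanino and Petritis \cite{CP}, the horizontal lines of $\BbZ^2$ are one-way and the vertical ones are two-way. Whether the walk is recurrent depends on how the directions are arranged. The main theorem of \cite{CP} is that independent fair directions make it transient.

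The original proof separates typical from atypical vertical paths. It uses tail bounds for their height and their largest occupation time, a deviation bound for the horizontal motion, and a small-ball estimate obtained by Gaussian smoothing. This scheme has been adapted to other environments and lattices in \cite{GL,CP2,BC}. Two deeper results also give transience. Castell, Guillotin-Plantard, P\`ene and Schapira \cite{CGPS} proved a local limit theorem, with averaged return probabilities of order $n^{-5/4}$. Br\'emont \cite{Bre} obtained a recurrence criterion for general stratified media from continued fractions and the Chung--Fuchs theorem. Recently, Bou-Rabee and Peres \cite{BP} used a variational bound for the resolvent to prove transience of a different walk, for which the vertical lines are randomly oriented as well.

Our aim is a proof that needs no exceptional events, no tail estimates and no recurrence criterion beyond finiteness of the Green function. For transience, the only fact about random walks that we quote is the generating function of the first return time on $\BbZ$.

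Several ingredients are borrowed. The decomposition into a vertical skeleton and horizontal runs comes from \cite{CP}, as does the use of Fourier inversion. So does the idea of comparing a product over levels with its separate factors, which appears there as H\"older's inequality weighted by the occupation times. Combining convexity in the time variable with the cyclic invariance of closed paths is the device of Lieb's bound on the number of bound states of a Schr\"odinger operator \cite{Lieb}. The step that we have not found in earlier work on this model is to apply that device to the whole characteristic function and then to sum over time exactly (Lemma~\ref{lem-loop}). This is what makes the other estimates unnecessary.

\subsection{Notations and definitions}

\begin{defi}
Let $\be=(\epsilon_y)_{y\in\BbZ}$ be a sequence of signs. In the \textit{$\be$-horizontally oriented lattice}, the edges leaving $(x,y)\in\BbZ^2$ lead to $(x,y+1)$, $(x,y-1)$ and $(x+\epsilon_y,y)$. The \textit{simple random walk} $(\bM_l)_{l\ge0}$ starts at $\mathbf 0=(0,0)$ and follows each of the three available edges with probability $1/3$.
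\end{defi}

\begin{exam}
The \textit{alternate lattice} $\BbL$ has $\epsilon_y=(-1)^y$. The \textit{half-plane one-way lattice} $\BbH$ has $\epsilon_y=1$ for $y\ge0$ and $\epsilon_y=-1$ for $y<0$. The \textit{randomly oriented lattice} $\BbO_\be$ has independent signs, each uniform on $\{-1,1\}$.
\end{exam}

We write $\BbP_\be$ for the law of the walk when $\be$ is fixed, and $\BbP$, $\BbE$ for the joint law of the environment and the walk and its expectation. Put
\[
G_\be=\sum_{l\ge0}\BbP_\be(\bM_l=\mathbf 0).
\]
If $\be$ takes both values, as it does in the three examples (almost surely in the last), the walk is irreducible. It is then transient if $G_\be<\infty$ and recurrent otherwise.

\subsection{Results}

The following three theorems are those of \cite{CP}.

\begin{theo}\label{th-L}
On $\BbL$ the walk is recurrent.
\end{theo}

\begin{theo}\label{th-H}
On $\BbH$ the walk is transient.
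\end{theo}

\begin{theo}\label{th-O}
On $\BbO_\be$ one has $\BbE\, G_\be<\infty$. For almost every $\be$, the walk is transient and $\bM_l/l\to\mathbf 0$, $\BbP_\be$-almost surely.
\end{theo}

\begin{rema}
The subject of this note is Theorem~\ref{th-O}, whose proof consists of Sections~\ref{sec-prelim} and~\ref{sec-O}. Section~\ref{sec-det} condenses the computations of \cite{CP} for the two deterministic lattices. It is included for completeness and is not needed for Theorem~\ref{th-O}.
\end{rema}

\section{Technical preliminaries}\label{sec-prelim}

\subsection{Embedding}

The walk is driven by independent instructions, each uniform on $\{$up, down, horizontal$\}$ and independent of $\be$. Let $T_n$ be the time at which the $n$-th vertical step is completed, with $T_0=0$, and write $\bM_{T_n}=(X_n,Y_n)$. Let $\xi_j=T_{j+1}-T_j-1$ be the length of the horizontal run after time $T_j$. The \textit{vertical skeleton} $Y$ is a simple symmetric random walk on $\BbZ$, and $\BbP(\xi_j=m)=2\cdot3^{-m-1}$ for $m\ge0$. The skeleton, the environment and the variables $\xi_0,\xi_1,\dots$ are mutually independent, and
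\begin{equation}\label{eq-X}
X_n=\sum_{j=0}^{n-1}\epsilon_{Y_j}\xi_j .
\end{equation}

\begin{lemm}\label{lem-embed}
For every $\be$, the sum $S_\be=\sum_{n\ge1}\BbP_\be(X_n=Y_n=0)$ satisfies $S_\be\le G_\be\le 9S_\be$.
\end{lemm}

\begin{proof}
The first inequality is clear. A visit to $\mathbf 0$ at time $l$ is followed by the instructions ``up, down'' with probability $1/9$. In that case $l+2=T_n$ for some $n\ge1$ with $X_n=Y_n=0$. Summing over $l$ gives the second inequality.
\end{proof}

\subsection{Basic definitions}

The \textit{occupation times} of the skeleton are
\[
\eta_n(y)=\#\{0\le j<n: Y_j=y\}.
\]
Let $\sigma_k$ be the time of its $k$-th return to $0$. This is a sum of $k$ independent copies of $\sigma_1$, so by the classical formula for $\sigma_1$ \cite[Chapter XI]{Fel},
\begin{equation}\label{eq-f}
\BbE z^{\sigma_k}=f(z)^k,\qquad f(z)=1-\sqrt{1-z^2},\qquad |z|\le1 .
\end{equation}

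The characteristic function of a horizontal run is
\[
\chi(\theta)=\BbE e^{i\theta\xi_0}=\frac{2}{3-e^{i\theta}}=r(\theta)e^{i\alpha(\theta)},
\]
where $r^2=2/(5-3\cos\theta)$ and $\alpha=\arctan\frac{\sin\theta}{3-\cos\theta}$. Since $1-\cos\theta\ge2\theta^2/\pi^2$ on $[0,\pi]$, we have
\begin{align}
1-r^2&=\frac{3(1-\cos\theta)}{5-3\cos\theta}\ge\frac{\theta^2}{16}
&&\text{for }0\le\theta\le\pi,\label{eq-r}\\
\alpha'&=\frac{3\cos\theta-1}{10-6\cos\theta}\in\Big[\frac1{14},\frac12\Big]
&&\text{for }0\le\theta\le\frac\pi3.\label{eq-alpha}
\end{align}

\section{Proof of Theorems \ref{th-L} and \ref{th-H}}\label{sec-det}

For fixed $\be$, formula \eqref{eq-X} shows that the characteristic function of $X_n$ given $Y$ is $\prod_{j<n}\chi(\epsilon_{Y_j}\theta)$.

\subsection{The lattice $\BbL$}

Here $\epsilon_{Y_j}=(-1)^j$. If $Y_n=0$, then $n$ is even and the product equals $r^n$. Fourier inversion and \eqref{eq-f} give
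\[
1+S_\be=\frac1\pi\int_0^\pi\sum_{k\ge0}f(r)^k\,d\theta
=\frac1\pi\int_0^\pi\frac{d\theta}{\sqrt{1-r^2}}=\infty,
\]
because $1-r^2\le\theta^2$. Lemma~\ref{lem-embed} yields recurrence. \qed

\subsection{The lattice $\BbH$}

An excursion of $Y$ of length $m$ contributes $\chi^m$ to the product if it is positive, and $\chi\bar\chi^{\,m-1}$ if it is negative. Its sign is uniform and independent of its length. Hence $X_{\sigma_k}$ has characteristic function $g^k$, where
\[
g=\tfrac12\big(f(\chi)+(\chi/\bar\chi)f(\bar\chi)\big),\qquad |g|\le|f(\chi)|.
\]
On $(0,\pi]$ we have $|f(\chi)|\le f(r)<1$. As $\theta\downarrow0$ we have $1-\chi^2=-i\theta+O(\theta^2)$, so that $|f(\chi)|=1-\sqrt{\theta/2}+O(\theta)$. Therefore
\[
S_\be=\sum_{k\ge1}\BbP_\be(X_{\sigma_k}=0)\le\frac1\pi\int_0^\pi\frac{d\theta}{1-|f(\chi)|}<\infty,
\]
and Lemma~\ref{lem-embed} yields transience. \qed

\section{Proof of Theorem \ref{th-O}}\label{sec-O}

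After averaging over $\be$, the characteristic function of $X_n$ given $Y$ is a product that involves the occupation times of all levels. On a closed path, however, no time is distinguished from the others. This lets us replace every level by the level $0$, where formula \eqref{eq-f} applies.

\subsection{Technical estimates}

\begin{lemm}\label{lem-loop}
For any numbers $s_1,s_2,\ldots\in[0,1]$,
\[
\sum_{n\ge1}\BbE\Big[\id_{\{Y_n=0\}}\prod_{j=0}^{n-1}s_{\eta_n(Y_j)}\Big]
\le\sum_{k\ge1}\exp\Big(-k\sqrt{1-s_k^2}\Big).
\]
\end{lemm}

\begin{proof}
By the inequality between the arithmetic and geometric means,
\[
\prod_{j=0}^{n-1}s_{\eta_n(Y_j)}\le\frac1n\sum_{j=0}^{n-1}\big(s_{\eta_n(Y_j)}\big)^n .
\]
Rotating the first $n$ increments of $Y$ cyclically by $j$ places preserves their law and the event $\{Y_n=0\}$. On this event, the occupation time of $0$ for the rotated path is $\eta_n(Y_j)$. The $n$ terms on the right therefore have the same expectation on $\{Y_n=0\}$. Since $\{Y_n=0,\ \eta_n(0)=k\}=\{\sigma_k=n\}$, we get
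\[
\BbE\Big[\id_{\{Y_n=0\}}\prod_{j=0}^{n-1}s_{\eta_n(Y_j)}\Big]
\le\BbE\Big[\id_{\{Y_n=0\}}\big(s_{\eta_n(0)}\big)^n\Big]
=\sum_{k\ge1}\BbP(\sigma_k=n)\,s_k^n .
\]
By \eqref{eq-f}, the sum over $n$ of the right-hand side is $\sum_k\big(1-\sqrt{1-s_k^2}\big)^k$. It remains to use $1-t\le e^{-t}$.
\end{proof}

We shall apply this lemma, for each fixed $\theta$, to
\[
s_k(\theta)=r(\theta)\,|\cos k\alpha(\theta)|^{1/k}.
\]

\begin{lemm}\label{lem-int}
$\displaystyle I_k:=\int_0^\pi\exp\Big(-k\sqrt{1-s_k(\theta)^2}\Big)\,d\theta=O(k^{-3/2})$.
\end{lemm}

\begin{proof}
We have $s_k^2\le r^2\le1-\theta^2/16$ by \eqref{eq-r}. By concavity, we also have $s_k^2\le(1-\sin^2k\alpha)^{1/k}\le1-k^{-1}\sin^2k\alpha$. Averaging the two resulting bounds gives
\begin{equation}\label{eq-key}
k\sqrt{1-s_k^2}\ \ge\ \frac{k\theta}{8}+\frac{\sqrt k}{2}\,|\sin k\alpha| .
\end{equation}
The interval $[\pi/3,\pi]$ thus contributes at most $\pi e^{-k\pi/24}$ to $I_k$. On $[0,\pi/3]$ substitute $u=k\alpha(\theta)$. By \eqref{eq-alpha}, $k\theta\ge2u$ and $d\theta\le14\,du/k$, so this interval contributes at most
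\[
\frac{14}{k}\int_0^\infty e^{-u/4}\,e^{-\frac12\sqrt k\,|\sin u|}\,du
\le\frac{14}{k}\sum_{m\ge0}e^{-m\pi/4}\int_0^\pi e^{-\frac12\sqrt k\,\sin u}\,du .
\]
The last integral is at most $2\pi/\sqrt k$, by symmetry about $\pi/2$ and the bound $\sin u\ge2u/\pi$ on $[0,\pi/2]$.
\end{proof}

\subsection{Proof of transience on $\BbO_\be$}

\begin{prop}\label{prop-trans}
$\BbE\,G_\be\le\frac9\pi\sum_{k\ge1}I_k<\infty$.
\end{prop}

\begin{proof}
Condition on $Y$ and group the terms of \eqref{eq-X} by level. Different levels give independent contributions. A level visited $k$ times contributes a uniform sign times a sum of $k$ independent runs, which has characteristic function $\frac12(\chi^k+\bar\chi^k)=r^k\cos k\alpha$. The modulus of this is $s_k^k$, that is, one factor $s_k$ for each visit. Hence
\[
\big|\BbE(e^{i\theta X_n}\mid Y)\big|=\prod_{j=0}^{n-1}s_{\eta_n(Y_j)}(\theta).
\]
Both sides are even in $\theta$, so Fourier inversion gives
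\[
\BbP(X_n=Y_n=0)\le\frac1\pi\int_0^\pi
\BbE\Big[\id_{\{Y_n=0\}}\prod_{j=0}^{n-1}s_{\eta_n(Y_j)}(\theta)\Big]\,d\theta .
\]
Sum over $n\ge1$ and apply Lemma~\ref{lem-loop} under the integral sign, all terms being non-negative. This gives $\BbE\,S_\be\le\frac1\pi\sum_kI_k$. Lemmas~\ref{lem-embed} and~\ref{lem-int} complete the proof.
\end{proof}

In particular $G_\be<\infty$ for almost every $\be$, which is the transience asserted in Theorem~\ref{th-O}.

\subsection{Strong law of large numbers on $\BbO_\be$}

A second moment along a subsequence is enough here, by a standard argument.

\begin{prop}\label{prop-speed}
$\bM_l/l\to\mathbf 0$, $\BbP$-almost surely.
\end{prop}

\begin{proof}
Write $\bM_l=(U_l,V_l)$. The process $V$ is independent of $\be$, and its increments are independent and uniform on $\{-1,0,1\}$. Thus $V_l/l\to0$ almost surely, and the usual local bound $\BbP(V_m=0)=O((m+1)^{-1/2})$ holds \cite[Section 7]{Spi}. Since $U_l=\sum_{j<l}\epsilon_{V_j}\id_{\{V_{j+1}=V_j\}}$ and the signs are orthonormal,
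\[
\BbE\,U_l^2\le\sum_{0\le i,j<l}\BbP(V_i=V_j)=O(l^{3/2}).
\]
It follows that $\sum_{m\ge1}\BbE(U_{m^3}/m^3)^2<\infty$, so $U_{m^3}/m^3\to0$ almost surely. For $m^3\le l<(m+1)^3$ we have $|U_l-U_{m^3}|\le l-m^3=O(m^2)$. Hence $U_l/l\to0$ almost surely.
\end{proof}

By Fubini's theorem, the convergence holds $\BbP_\be$-almost surely for almost every $\be$. This finishes the proof of Theorem~\ref{th-O}. \qed

\begin{rema}
As $T_n/n\to3/2$ almost surely, we also get $X_n/n\to0$, which is the form in which zero speed is proved in \cite{CP}.
\end{rema}

\section{Conclusion and further developments}

The two terms in \eqref{eq-key} have distinct origins. The first comes from the random lengths of the horizontal runs. Alone it would give only $I_k=O(1/k)$, in agreement with the logarithmic divergence on $\BbL$. The second comes from the random signs and supplies the further factor $k^{-1/2}$.

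The proof of transience does not need the signs to be fair or identically distributed. Suppose that they are independent, with $p_y=\BbP(\epsilon_y=1)\in[\delta,1-\delta]$ for some $\delta>0$. A level $y$ visited $k$ times then contributes a factor of squared modulus $r^{2k}\big(1-4p_y(1-p_y)\sin^2k\alpha\big)$. Put $c=4\delta(1-\delta)$ and take $s_k^2=r^2(1-c\sin^2k\alpha)^{1/k}$. The first display in the proof of Proposition~\ref{prop-trans} becomes an upper bound, and the second term in \eqref{eq-key} is multiplied by $\sqrt c$. Again $\BbE\,G_\be<\infty$.

The method gives upper bounds only, so it does not recover the asymptotics of \cite{CGPS}. It also relies on the independence of the skeleton from the environment, which fails for the Manhattan lattice. It would be interesting to know whether a similar argument on closed paths can give the theorem of \cite{BP}.

\end{document}
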